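\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\def \C{\mathbb{C}}
\def \Z{\mathbb{Z}}
\def \R{\mathbb{R}}
\def \A{\mathcal{A}}
\def \O{\mathcal{O}}
\def \L{{\bf L}}
\def \f{{\bf f}}
\def \g{{\bf g}}
\def \h{{\bf h}}
\def \MVol{\operatorname{MVol}}
\def \Vol{\operatorname{Vol}}
\def \Gr{\operatorname{Gr}}
\def \conv{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{A short proof of the vector-valued BKK theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be a finite dimensional, torus invariant space of Laurent polynomials in $n$ variables with values in $\C^n$. Kaveh, Khovanskii and Spink expressed the number of zeros of a generic $\f \in \L$ as a mixed volume of virtual polytopes. We give a short proof of their theorem. Their characteristic polytopes record the exponents of the minors of a single matrix. On the compactification of the torus defined by these minors, each successive equation cuts out a difference of two hyperplane classes, and the formula follows. The proof needs no analysis of the system at infinity and no theory of toric vector bundles, and it does not assume the classical BKK theorem.
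\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, the ground field is $\C$ and $T=(\C^*)^n$. A \emph{generic} element of a vector space is one in a suitable nonempty Zariski open subset. For a lattice polytope $P \subset \R^n$, let $L_P \subset \C[T]$ be the span of the monomials $x^\alpha$ with $\alpha \in P \cap \Z^n$. The following root count is classical (see \cite{Bernstein}).

\begin{theorem}[Bernstein--Kushnirenko--Khovanskii] \label{th-BKK}
A generic system $(f_1, \ldots, f_n) \in L_{P_1} \times \cdots \times L_{P_n}$ has $n!\MVol(P_1, \ldots, P_n)$ zeros in $T$, where $\MVol$ is the mixed volume.
\end{theorem}

In this theorem the equations vary independently. To allow linear relations among their coefficients, fix an $n$-dimensional vector space $E$, a finite set $\A \subset \Z^n$, and nonzero subspaces $E_\alpha \subset E$, $\alpha \in \A$, whose sum is $E$. Following \cite{KKS}, we call
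$$\L = \bigoplus_{\alpha \in \A} E_\alpha \otimes x^\alpha \subset E \otimes \C[T]$$
an \emph{invariant subspace of rank $n$}. Each $\f \in \L$ is a map $T \to E$, and $Y(\f) \subset T$ denotes its zero set. A zero is \emph{simple} if $d\f$ is invertible there.

\begin{problem} \label{prob-count}
Find $|Y(\f)|$ for generic $\f \in \L$.
\end{problem}

Kaveh, Khovanskii and Spink \cite{KKS} solved this problem by a mixed volume formula. The purpose of this paper is to give a simpler proof of it.

\begin{remark}
The same systems are called \emph{engineered complete intersections} by Esterov \cite{Esterov}, who computed their tropical fans. They are also known as \emph{vertically parametrized systems}, and \cite{HR, FHH} answer Problem \ref{prob-count} by a tropical intersection number. Checa \cite{Checa} gives another formula, through the top Chern class of a toric vector bundle, and determines when the generic count is attained.
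\end{remark}

\subsection{Discrete data}
The answer is stated in terms of two invariants of $\L$, both taken from \cite{KKS}.

\begin{definition}[Characteristic polytopes]
For $1 \leq i \leq n$, let $\Delta_i$ be the convex hull of the sums $\alpha_1 + \cdots + \alpha_i$ for which there exist linearly independent vectors $e_1 \in E_{\alpha_1}, \ldots, e_i \in E_{\alpha_i}$. Let $\Delta_0 = \{0\}$.
\end{definition}

\begin{definition}[Multi-valued support function]
For $\xi \in \R^n$, $c \in \R$ and $1 \leq i \leq n$, put
$$E^\xi_c = \sum_{\langle \xi, \alpha \rangle \leq c} E_\alpha, \qquad h_i(\xi) = \min\{c \mid \dim E^\xi_c \geq i\}.$$
Then $\h_\L(\xi)$ is the multiset $\{h_1(\xi), \ldots, h_n(\xi)\}$. Continuous piecewise linear functions $g_1, \ldots, g_n$ \emph{represent} $\h_\L$ if their values form this multiset at every $\xi$.
\end{definition}

The support function of a polytope $P$ is $h_P(\xi) = \min_{u \in P} \langle \xi, u \rangle$. We identify a virtual polytope $P - P'$ with the function $h_P - h_{P'}$ and extend $\MVol$ to virtual polytopes by multilinearity. The $h_i$ are virtual polytopes (Lemma \ref{lem-polytopes}), and we put $\MVol(\h_\L) = \MVol(h_1, \ldots, h_n)$.

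\subsection{Main results}
We prove the following, which is \cite[Theorem 1.14]{KKS}.

\begin{theorem}[Vector-valued BKK theorem] \label{th-main}
Let $\L$ be an invariant subspace of rank $n$.
\begin{itemize}
\item[(a)] A generic $\f \in \L$ has only isolated, simple zeros, and
$$|Y(\f)| = n!\MVol(\h_\L) = n!\MVol(\Delta_1, \Delta_2 - \Delta_1, \ldots, \Delta_n - \Delta_{n-1}).$$
\item[(b)] Every $\f \in \L$ has at most $n!\MVol(\h_\L)$ isolated zeros, counted with multiplicity.
\end{itemize}
\end{theorem}

The idea is as follows. Choose coordinates on $E$, so that $\f = (f_1, \ldots, f_n)$. For $x \in T$, the functionals $\f \mapsto f_1(x), \ldots, \f \mapsto f_i(x)$ span a subspace $R_i(x) \subset \L^*$. The Pl\"ucker coordinates of $R_i(x)$ are monomials, and for generic coordinates on $E$ their exponents have convex hull $\Delta_i$ (Section \ref{sec-minors}). On the locus $f_1 = \cdots = f_{i-1} = 0$, the next equation $f_i$ is a section of the line bundle
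$$(R_i/R_{i-1})^* = \det R_i^* \otimes (\det R_{i-1}^*)^{-1}.$$
This is where $\Delta_i - \Delta_{i-1}$ comes from. We make the argument precise on the closure of the graph of $x \mapsto (R_1(x), \ldots, R_n(x))$ in Section \ref{sec-flag}, and finish the proof in Section \ref{sec-proof}.

The last two sections recover two complements from \cite{KKS}. Any representation of $\h_\L$ may be used to compute $\MVol(\h_\L)$ (Proposition \ref{prop-representation}), and genericity may be replaced by an explicit non-degeneracy condition (Theorem \ref{th-non-degenerate}).

There are two arguments for the root count in \cite{KKS}. The first (\S\S 4--5 there) is an induction using a curve in a smooth toric compactification. It requires truncated systems, a transversality theorem, the characteristic polytopes of the truncations, and the facet recursion for mixed volumes. The second (\S 6 there) builds a toric vector bundle from the same local analysis, finds its equivariant Chern classes by \cite{Payne}, and converts a piecewise polynomial function into a mixed volume (cf.\ \cite{Brion}). None of these steps is needed here. Our bundles are tautological, so there is nothing to glue. The only property of the boundary used for Theorem \ref{th-main} is that its dimension is less than $n$.

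\begin{remark}
Several ingredients come from earlier work. The closest is \cite[Appendix III]{BEST}, where a full flag of matroids is used to write tautological $K$-classes on the permutohedral variety as sums of line bundles (see also \cite{Huh}). Imposing one equation at a time, with a difference of ``incremental polytopes'' at each step, is central to \cite{Esterov}. Generic projections of $E$, the description of $\Delta_i$ by exterior powers, and the map $x \mapsto R_n(x)$ all occur in \cite{KKS}, and Lemma \ref{lem-polytopes} is essentially in \S 3 there. Proposition \ref{prop-count} is an instance of the usual splitting argument for a top Chern class. Section \ref{subsec-volumes} follows Khovanskii's proof of Kushnirenko's theorem \cite{Khovanskii}. Our contribution is the observation that compactifying by the whole flag makes these ingredients a complete proof.
\end{remark}

\noindent{\bf Background:} We use the following textbook facts.
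\begin{itemize}
\item[(F1)] The generic fiber of a morphism of varieties $V \to \C^N$ has dimension at most $\dim V - N$, where negative dimension means empty. If $V$ is smooth, a generic point of $\C^N$ is a regular value (Bertini--Sard). If a closed subset of an irreducible variety is locally defined by $i$ equations, its components have codimension at most $i$ (Krull).
\item[(F2)] On an irreducible projective variety $X$ of dimension $n$, possibly singular, let $D$ be a Cartier divisor class and $V$ an irreducible subvariety. The product $D \cdot [V]$ is the class of the divisor of any nonzero rational section of $\O(D)|_V$. Iterating gives symmetric multilinear intersection numbers $D_1 \cdots D_n$. If $D$ is the hyperplane class of an embedding of $X$, the Hilbert function of that embedding is $D^n m^n/n! + O(m^{n-1})$. See \cite[\S 2.5]{Fulton}.
\item[(F3)] If a holomorphic map from a closed ball in $\C^n$ to $\C^n$ has no zero on the boundary, then every sufficiently close holomorphic map has the same number of zeros in the ball, counted with multiplicity (Rouch\'e).
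\item[(F4)] For polytopes $P_i$ and $k_i \geq 0$, one has $\Vol(\sum_i k_iP_i) = \sum k_{i_1} \cdots k_{i_n} \MVol(P_{i_1}, \ldots, P_{i_n})$, with $\MVol$ symmetric and multilinear (Minkowski).
\end{itemize}

\section{Characteristic polytopes and minors} \label{sec-minors}
Choosing a basis in each $E_\alpha$ gives a basis $v_1x^{a_1}, \ldots, v_Nx^{a_N}$ of $\L$, where $a_j \in \A$ and $v_j \in E_{a_j}$. For $J \subset \{1, \ldots, N\}$ put $a_J = \sum_{j \in J} a_j$. Call $J$ \emph{independent} if the vectors $v_j$, $j \in J$, are linearly independent.

Let $\ell_1, \ldots, \ell_n$ be any basis of $E^*$ and write $f_i = \ell_i \circ \f$. For $x \in T$, the functional $\f \mapsto f_i(x)$ on $\L$ is the $i$-th row $r_i(x)$ of the $n \times N$ matrix
$$M(x) = \big(\ell_i(v_j)\, x^{a_j}\big).$$
The $v_j$ span $E$, so $M(x)$ has rank $n$ for every $x \in T$. The minor on the first $i$ rows and a set $J$ of $i$ columns is the monomial
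$$d_J\, x^{a_J}, \qquad d_J = \det\big(\ell_k(v_j)\big)_{k \leq i,\ j \in J}.$$
Put $B_i = \{a_J \mid |J| = i,\ d_J \neq 0\}$ and $Q_i = \conv(B_i)$, with $Q_0 = \{0\}$.

\begin{lemma} \label{lem-polytopes}
For $1 \leq i \leq n$ we have:
\begin{itemize}
\item[(a)] $Q_i = \Delta_i$ if $(\ell_1, \ldots, \ell_n)$ is generic.
\item[(b)] $h_i = h_{\Delta_i} - h_{\Delta_{i-1}}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose $e_1 \wedge \cdots \wedge e_i \neq 0$ with $e_k \in E_{\alpha_k}$. Expanding each $e_k$ in the chosen basis of $E_{\alpha_k}$ gives a nonzero term $v_{j_1} \wedge \cdots \wedge v_{j_i}$ with $a_{j_k} = \alpha_k$. Hence
$$\Delta_i = \conv\{a_J \mid |J| = i,\ J \text{ independent}\}.$$
Now $d_J$ is a nonzero polynomial in $\ell_1, \ldots, \ell_i$ exactly when $J$ is independent, and there are finitely many $J$.

(b) Fix $\xi$ and call $\langle \xi, a_j \rangle$ the weight of $v_j$. Then $E^\xi_c$ is spanned by the $v_j$ of weight at most $c$. So the $k$-th smallest weight in an independent set is at least $h_k(\xi)$. Conversely, since $\dim E^\xi_{h_k(\xi)} \geq k$, we can successively choose $v_{j_k}$ of weight at most $h_k(\xi)$ outside the span of $v_{j_1}, \ldots, v_{j_{k-1}}$. Thus $h_{\Delta_i}(\xi) = h_1(\xi) + \cdots + h_i(\xi)$.
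\end{proof}

\section{Flag compactification associated to an invariant subspace} \label{sec-flag}
In this section the basis $\ell_1, \ldots, \ell_n$ is arbitrary. Let $R_i(x) \subset \L^*$ be the span of $r_1(x), \ldots, r_i(x)$, and let
$$X = \overline{\{(x, R_1(x), \ldots, R_n(x)) \mid x \in T\}} \ \subset\ \mathbb{P}^n \times \Gr(1, \L^*) \times \cdots \times \Gr(n, \L^*).$$
This is an irreducible projective variety containing $T$ as a dense open subset. The tautological bundles of the Grassmannians give vector bundles
$$0 = R_0 \subset R_1 \subset \cdots \subset R_n \subset X \times \L^*,$$
where the inclusions hold on $X$ because they hold on $T$. Let $H_i$ be the pullback to $X$ of the Pl\"ucker hyperplane class of $\Gr(i, \L^*)$, and let $H_0 = 0$. Then $\O(H_i) = \det R_i^*$, and therefore
\begin{equation} \label{equ-line-bundle}
(R_i/R_{i-1})^* \cong \O(H_i - H_{i-1}).
\end{equation}

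\subsection{The number of zeros as an intersection number}

\begin{proposition} \label{prop-count}
A generic $\f \in \L$ has only simple zeros, and $|Y(\f)| = \prod_{i=1}^n (H_i - H_{i-1})$.
\end{proposition}
\begin{proof}
Regard $\f$ as a linear form on $\L^*$ and consider the closed sets
$$Z_i = Z_i(\f) = \{p \in X \mid \f \text{ vanishes on } R_i(p)\}.$$
Thus $Z_0 = X$ and $Z_i \cap T = \{f_1 = \cdots = f_i = 0\}$. We claim that for generic $\f$ and all $i$:
\begin{itemize}
\item[(i)] $\dim (Z_i \setminus T) < n - i$;
\item[(ii)] $df_1, \ldots, df_i$ are linearly independent at every point of $Z_i \cap T$.
\end{itemize}
Indeed, the pairs $(p, \f)$ with $p \in Z_i(\f)$ form a vector bundle of rank $N - i$ over $X$. Apply (F1) to its projection to $\L$. The part over $X \setminus T$ has dimension less than $n + N - i$, which gives (i). The part over $T$ is smooth, and its tangent space at $(x, \f)$ consists of the pairs $(u, \g)$ with $df_k(u) + r_k(x)(\g) = 0$ for $k \leq i$. If $\f$ is a regular value, every $\g \in \L$ occurs in such a pair. The $r_k(x)$ are independent, so $(df_1, \ldots, df_i)$ maps onto $\C^i$, which gives (ii).

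Since $Z_i$ is locally defined by $i$ equations, its components have dimension at least $n-i$. By (i) they all meet $T$, and so by (ii) they have dimension exactly $n - i$. Let $[Z_i]$ be their sum, each with multiplicity one.

On $Z_{i-1}$ the form $\f$ vanishes on $R_{i-1}$, so it defines a section of $(R_i/R_{i-1})^*$ with zero set $Z_i$. Over $T$, in the frame given by $r_i$, this section is the function $f_i$. Every component of $Z_i$ meets $T$, where by (ii) $Z_{i-1}$ is smooth and $f_i$ vanishes to order one. Hence \eqref{equ-line-bundle} and (F2) give
$$[Z_i] = (H_i - H_{i-1}) \cdot [Z_{i-1}], \qquad i = 1, \ldots, n.$$
Finally, $Z_n = Y(\f)$ by (i), and its points are simple zeros by (ii).
\end{proof}

\subsection{Intersection numbers as mixed volumes} \label{subsec-volumes}
It remains to intersect the classes $H_i$. They are defined by monomials, so this step is classical, and we include it for completeness. Write $m * B$ for the set of sums of $m$ elements of $B$, with repetitions allowed. Let $S \subset \Z^n$ consist of $0$ and the standard basis vectors.

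\begin{lemma} \label{lem-sumset}
If a finite set $B \subset \Z^n$ contains a translate of $S$, then $|m * B|/m^n \to \Vol(\conv B)$ as $m \to \infty$.
\end{lemma}
\begin{proof}
We may assume $S \subset B$. Put $P = \conv B$ and $q = \sum_{b \in B} \|b\|_\infty$. Write a point $u \in mP \cap \Z^n$ as $\sum t_b b$, with $t_b \geq 0$ and $\sum t_b = m$. Since $0 \in B$, the point $u' = \sum \lfloor t_b \rfloor b$ lies in $m * B$. The vector $u - u' + (q, \ldots, q)$ has integer coordinates in $[0, 2q]$, so it lies in $(2nq) * S$. Thus $u + (q, \ldots, q) \in (m + 2nq) * B$. As also $m * B \subset mP$, we get
$$|m * B| \leq |mP \cap \Z^n| \leq |(m + 2nq) * B|.$$
The lemma follows, since $|mP \cap \Z^n|/m^n \to \Vol(P)$.
\end{proof}

\begin{proposition} \label{prop-volume}
For all indices $i_1, \ldots, i_n$ we have $H_{i_1} \cdots H_{i_n} = n!\MVol(Q_{i_1}, \ldots, Q_{i_n})$.
\end{proposition}
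\begin{proof}
Let $H$ be the pullback to $X$ of the hyperplane class of $\mathbb{P}^n$, and let $k, k_1, \ldots, k_n$ be positive integers. The Pl\"ucker, Veronese and Segre maps give an embedding of $X$ with hyperplane class $kH + \sum k_iH_i$. On $T$, its nonzero coordinates are constant multiples of monomials, and their exponents form the set
$$B = k * S + k_1 * B_1 + \cdots + k_n * B_n.$$
Since $T$ is dense in $X$ and distinct monomials are linearly independent, the Hilbert function of this embedding is $|m * B|$. By (F2) and Lemma \ref{lem-sumset},
$$\Big(kH + \sum_i k_iH_i\Big)^n = n!\Vol\Big(k\conv(S) + \sum_i k_iQ_i\Big).$$
Both sides are polynomials in $k, k_1, \ldots, k_n$. Comparing coefficients by (F4) gives the result.
\end{proof}

\section{Proof of the vector-valued BKK theorem} \label{sec-proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
(a) Take any basis $\ell_1, \ldots, \ell_n$ of $E^*$. By Propositions \ref{prop-count} and \ref{prop-volume} and multilinearity, a generic $\f$ has only simple (hence isolated) zeros, and
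\begin{equation} \label{equ-any-basis}
|Y(\f)| = n!\MVol(Q_1, Q_2 - Q_1, \ldots, Q_n - Q_{n-1}).
\end{equation}
For a generic basis, Lemma \ref{lem-polytopes} shows that $Q_i - Q_{i-1} = \Delta_i - \Delta_{i-1}$, with support function $h_i$.

(b) Take any finite set of isolated zeros of $\f$, and surround them by disjoint closed balls in $T$ containing no other zeros. Choose a generic $\g \in \L$ close to $\f$. By (F3), the sum of the multiplicities of the chosen zeros equals the number of zeros of $\g$ in the balls. By (a), this is at most $n!\MVol(\h_\L)$.
\end{proof}

\section{Example: independent scalar equations} \label{sec-example}
Let $P_1, \ldots, P_n$ be lattice polytopes, $E = \C^n$ and $\L = L_{P_1} \times \cdots \times L_{P_n}$. Take the $v_j$ to be standard basis vectors and the $\ell_i$ to be the standard coordinates. Each column of $M(x)$ then has one nonzero entry, and the $i$-th row lists the monomials of $L_{P_i}$. Hence $Q_i = P_1 + \cdots + P_i$, and \eqref{equ-any-basis} is Theorem \ref{th-BKK}.

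Here $E^\xi_c$ is spanned by the standard basis vectors whose indices satisfy $h_{P_i}(\xi) \leq c$. So $h_1 \leq \cdots \leq h_n$ are obtained by sorting the values of $h_{P_1}, \ldots, h_{P_n}$ at each point. Comparing Theorems \ref{th-BKK} and \ref{th-main}, we find that \emph{pointwise sorting of the support functions of $n$ lattice polytopes preserves their mixed volume}. This yields the following fact, which \cite{KKS} deduces from a formula of Brion \cite{Brion}.

\begin{proposition} \label{prop-representation}
Let $\L$ be any invariant subspace of rank $n$. If $g_1, \ldots, g_n$ represent $\h_\L$, then $\MVol(g_1, \ldots, g_n) = \MVol(\h_\L)$.
\end{proposition}
\begin{proof}
Consider the hyperplanes $\langle \xi, \alpha \rangle = \langle \xi, \beta \rangle$ for distinct $\alpha, \beta \in \A$. On a chamber of this arrangement the numbers $\langle \xi, \alpha \rangle$ are distinct, so by continuity $g_i$ agrees with one of them on the whole chamber. Let $K$ be the Minkowski sum of the segments $[\alpha, \beta]$. The concave function $h_K$ is linear on each chamber and bends strictly across each wall. Hence, for all large integers $t$, each $g_i + th_K$ is concave with integral linear pieces, so it is the support function of a lattice polytope. Sorting these functions gives the functions $h_i + th_K$. Therefore
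$$\MVol(g_1 + th_K, \ldots, g_n + th_K) = \MVol(h_1 + th_K, \ldots, h_n + th_K).$$
Both sides are polynomials in $t$, so they also agree at $t = 0$.
\end{proof}

\section{Non-degenerate systems} \label{sec-non-degenerate}
We end with the explicit genericity condition of \cite[Theorem 5.1 and Remark 5.2]{KKS}. The proof uses arcs, as in \cite{Bernstein}. For $\f = \sum e_\alpha x^\alpha \in \L$, $\xi \in \Z^n$ and $c \in \Z$, put
$$\f^\xi_c = \sum_{\langle \xi, \alpha \rangle = c} e_\alpha x^\alpha \mod E^\xi_{c-1}.$$
These are the components of the \emph{truncation} $\f^\xi$, a map from $T$ to the $n$-dimensional space $\bigoplus_c E^\xi_c/E^\xi_{c-1}$.

\begin{theorem} \label{th-non-degenerate}
Suppose that $\f^\xi$ has no zero in $T$ for every nonzero $\xi \in \Z^n$. Then $Y(\f)$ is finite, and $\f$ has exactly $n!\MVol(\h_\L)$ zeros, counted with multiplicity.
\end{theorem}
\begin{proof}
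We first show that $Z_n(\f) \subset T$. Let $p \in X \setminus T$. Normalizing an irreducible curve through $p$ that meets $T$, we get an arc $x(t) \in T$ tending to $p$ as $t \to 0$, with coordinates $x_k(t) = t^{\xi_k}(y_k + O(t))$. Here $y \in T$, and $\xi \in \Z^n$ is nonzero because $p \notin T$. Let $c \in \Z$ and let $\ell \in E^*$ vanish on $E^\xi_{c-1}$. The functional $\g \mapsto t^{-c}\ell(\g(x(t)))$ lies in $R_n(x(t))$. Its limit $\g \mapsto \ell(\g^\xi_c(y))$ therefore lies in $R_n(p)$. If $p$ were in $Z_n(\f)$, all these limits would vanish on $\f$. Then $\f^\xi(y) = 0$, contrary to the hypothesis.

So $Y(\f) = Z_n(\f)$ is both affine and projective, hence finite. Surround its points by disjoint balls in $T$. The condition $p \in Z_n(\g)$ is closed in $X \times \L$ and $X$ is compact, so all zeros of $\g$ lie in these balls when $\g$ is close to $\f$. Choose such a $\g$ generic, and apply (F3) and Theorem \ref{th-main}(a).
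\end{proof}

\begin{remark}
In \cite{KKS}, $\f$ is called \emph{$\L$-non-degenerate} if all its truncations, including $\f^0 = \f$, have only simple zeros. For nonzero $\xi \in \Z^n$, the zero set of $\f^\xi$ is invariant under the one-parameter subgroup $t^\xi$, so it has no isolated points. An $\L$-non-degenerate $\f$ therefore satisfies the hypothesis of Theorem \ref{th-non-degenerate}, and $|Y(\f)| = n!\MVol(\h_\L)$.
\end{remark}

\end{document}
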